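\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\F}{\mathcal F}
\newcommand{\Fq}{\mathbb F_q}
\newcommand{\Gr}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}_q}
\newcommand{\La}{\operatorname{La}}
\newcommand{\Laq}{\operatorname{La}_q}
\newcommand{\piv}{\operatorname{piv}}
\newcommand{\GL}{\operatorname{GL}}

\title{The forbidden subposet problem in the linear lattice\\ over large fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The $q$-analogue of the Bukh--Griggs--Lu conjecture predicts that a union of middle layers is asymptotically the largest $P$-free family of subspaces of $\Fq^n$. Patk\'os and Tompkins found a counterexample over each finite field. We prove that the conjecture, in both its weak and its strong form, is true for every poset $P$ as soon as $q$ is at least the width of $P$. This threshold is best possible for every $q$. If $P$ also has a least and a greatest element, then the middle layers are exactly optimal. Over every finite field, we characterize the posets for which a single layer is asymptotically optimal, we solve the problem exactly for all Boolean posets, and we show that for every poset, blow-ups of bounded families come arbitrarily close to the optimum.
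\end{abstract}

\section{Introduction}

Let $P$ be a finite poset. A family of sets or of subspaces, ordered by inclusion, contains a \textit{weak copy} of $P$ if there is an order-preserving injection from $P$ into it. The copy is \textit{strong} if incomparable elements have incomparable images. Katona and Tarj\'an \cite{KatonaTarjan} began the study of the largest subfamilies of the Boolean lattice $B_n$ with no copy of $P$; see \cite{AMP} for a survey. We consider the same problem in the lattice $L_n(q)$ of subspaces of $\Fq^n$. The largest size of a subfamily of $L_n(q)$ with no weak copy of $P$ is denoted by $\Laq(n,P)$, and the largest size with no strong copy by $\Laq^*(n,P)$.

We need some notation. The layer $\mathcal L_r$ consists of the $\Gr nr$ subspaces of dimension $r$. We write $M_n=\Gr{n}{\lfloor n/2\rfloor}$, and $\Sigma_q(n,k)$ is the total size of the $k$ middle layers. Put $c_q=\prod_{i\ge1}(1-q^{-i})$, so that $c_q\ge c_2>0.288$. The \textit{width} $w(P)$ is the size of a largest antichain in $P$. Let $e_q(P)$ be the largest $k$ such that no $k$ consecutive layers of any $L_n(q)$ contain a weak copy of $P$, and define $e_q^*(P)$ in the same way with strong copies. In asymptotic statements $q$ and $P$ are fixed and $n\to\infty$.

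Bukh \cite{Bukh} and Griggs and Lu \cite{GriggsLu} conjectured that in $B_n$ one cannot asymptotically beat the best union of middle layers. Gerbner \cite{Gerbner} formulated the $q$-analogue
\begin{equation}\label{eq:conj}
 \Laq(n,P)=(1+o(1))\,\Sigma_q(n,e_q(P)).
\end{equation}
He showed that \eqref{eq:conj} follows whenever the Boolean conjecture holds for $P$ with the same number of layers, which by \cite{Bukh} covers tree posets. Diamonds, brooms, forks and butterflies were studied in \cite{SS,SY,XT}. Ellis, Ivan, and Leader \cite{EIL} disproved the Boolean conjecture, and it is now known to fail for every $B_k$ with $k\ge2$ \cite{EIL,Patkos,Tompkins} and for the six-element crown \cite{PTcrown}. Patk\'os and Tompkins \cite{PT} then showed that \eqref{eq:conj} and its strong form fail over every field $\Fq$, for the vertex--edge incidence poset of $K_{q+2}$. They also proved exact positive results for generalized diamonds, and for posets with a least and a greatest element under a parity condition on $n$ when $q\ge3$.

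\bigskip

The counterexample of \cite{PT} grows with the field. Our main result shows that this is unavoidable. It solves the asymptotic problem for every poset over all but finitely many finite fields.

\begin{theorem}\label{thm:main}
Let $P$ be a finite poset that is not an antichain, and let $q\ge w(P)$ be a prime power. Then
\[
 \Laq(n,P)=(1+o(1))\,\Sigma_q(n,e_q(P))
 \qquad\text{and}\qquad
 \Laq^*(n,P)=(1+o(1))\,\Sigma_q(n,e^*_q(P)).
\]
\end{theorem}

There is no field for which the condition on the width can be relaxed.

\begin{theorem}\label{thm:sharp}
For every prime power $q$ there is a poset $P$ of width $q+1$ with $e_q(P)=e_q^*(P)=1$ such that
$\Laq^*(n,P)\ge\Laq(n,P)\ge\bigl(1+(1-\frac1q)c_q\bigr)M_n$ for all odd $n\ge3$.
\end{theorem}

If one thinks of $B_n$ as the case $q=1$, the threshold matches what is known there. The Boolean conjecture holds for width one by a theorem of Erd\H os \cite{Erdos45}, and it fails for width two because of the diamond \cite{Tompkins}.

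We deduce Theorem~\ref{thm:main} from an analogue of the Erd\H os--Stone theorem \cite{ES} that is valid over every field. Call $U\le\Fq^N$ \textit{generic} if the projection onto the first $\dim U$ coordinates is injective on $U$. Equivalently, $U$ is the row space of a matrix of the form $(I\,|\,Y)$. Let $G_N(q)$ be the poset of generic subspaces. Its $r$th layer has $q^{r(N-r)}$ members. Consecutive layers of $G_N(q)$ take the role that complete multipartite graphs have in graph theory.

\begin{theorem}\label{thm:ES}
Let $q$ be a prime power and let $P$ be a finite poset.
\begin{enumerate}
\item If $k\ge1$ and some $k+1$ consecutive layers of some $G_N(q)$ contain a weak copy of $P$, then $\Laq(n,P)\le(1+o(1))\Sigma_q(n,k)$.
\item If no two consecutive layers of any $G_N(q)$ contain a weak copy of $P$, then $\Laq(n,P)\ge\bigl(1+(1-\frac1q)c_q\bigr)M_n$ for all odd $n\ge3$.
\end{enumerate}
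Both statements also hold for strong copies and $\Laq^*$.
\end{theorem}

Thus a poset other than an antichain satisfies $\Laq(n,P)=(1+o(1))M_n$ if and only if it has a weak copy in two consecutive layers of some $G_N(q)$.

The proof of Theorem~\ref{thm:ES} has two ingredients. The first is an exact result, which strengthens the fact that more than $\Sigma_q(n,k)$ subspaces always contain a chain of $k+1$ elements.

\begin{theorem}\label{thm:exact}
Let $q$ be a prime power and let $n\ge k\ge1$. If $P=G_k(q)$ or $P=B_k$, then
\[
\Laq^*(n,P)=\Laq(n,P)=\Sigma_q(n,k).
\]
\end{theorem}

The poset $G_2(q)$ is the generalized diamond with $q$ middle elements, so the case $k=2$ is due to Patk\'os and Tompkins \cite{PT}. For $q\ge3$ and $n-k$ odd, the statement follows from their theorem on $L_k(q)$. The new cases are those with $k\ge3$ in which $q=2$ or $n-k$ is even.

\begin{cor}\label{cor:bounded}
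Suppose that $|P|\ge2$, that $P$ has a least and a greatest element, and that $q\ge w(P)$. Then $\Laq(n,P)=\Sigma_q(n,e_q(P))$ for all $n\ge e_q(P)$, and $\Laq^*(n,P)=\Sigma_q(n,e^*_q(P))$ for all $n\ge e^*_q(P)$.
\end{cor}

The second ingredient is a blow-up operation for families of subspaces. Write the vectors of $\Fq^m\times\Fq^d\times\Fq^m$ as $(x,y,z)$. A subspace $U$ is \textit{transversal} if it projects onto the first block and contains no nonzero vector of the form $(0,0,z)$. Its \textit{type} is the subspace
\[
 T=\{y\in\Fq^d:(0,y,z)\in U\text{ for some }z\},
\]
and then $\dim U=m+\dim T$. For $\Pi\subseteq L_d(q)$, the \textit{blow-up} $\Pi[m]\subseteq L_{d+2m}(q)$ consists of the transversal subspaces whose type lies in $\Pi$. We will see that $|\Pi[m]|=|\Pi|\,q^{m(m+d)}$. Blow-ups are nearly extremal for every poset and every field, including the cases where \eqref{eq:conj} fails.

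\begin{theorem}\label{thm:all}
Fix a prime power $q$, a nonempty finite poset $P$ and $d\ge1$. Let $b$ be the largest size of a family $\Pi\subseteq L_d(q)$ all of whose blow-ups are weak $P$-free. Then $b$ can be found by a finite search, and for $n=d+2m$ and $m\to\infty$,
\[
 b\,q^{m(m+d)}\le\Laq(n,P)\le b\,q^{m(m+d)}+\bigl(32q^{-d/2}+o(1)\bigr)M_n.
\]
In particular, $\Laq(n,P)/M_n$ converges along even $n$ and along odd $n$, and both limits can be computed to any precision. The same holds for strong copies and $\Laq^*$.
\end{theorem}

The proof of Theorem~\ref{thm:all} follows the pattern of Erd\H os's blow-up theorem for hypergraphs \cite{Erdos64}. Its main step finds large structured cosets in dense subsets of a finite Heisenberg group, using the density Hales--Jewett theorem. Some input of this kind is needed, since Theorem~\ref{thm:main} itself implies a finite field version of Szemer\'edi's theorem (see the last remark of the paper). Related earlier work includes the Erd\H os--Stone theorem of Geelen and Nelson \cite{GN} for sets of points in projective spaces, and the existence of limiting densities for graded posets in a fixed window of layers of $B_n$, due to Ai, Liu, and Song \cite{ALS}.

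\section{Generic subspaces and a two-layer family}

Vectors are rows throughout. Let $W_j\le\Fq^N$ be the span of the last $j$ unit vectors. Then $U$ is generic if and only if $U\cap W_{N-\dim U}=0$. Since $\GL_N(q)$ is transitive on complete flags, its elements carry $G_N(q)$ precisely to the families defined by this condition for arbitrary complete flags. The product formula for Gaussian coefficients gives
\begin{equation}\label{eq:gauss}
 q^{r(n-r)}\le\Gr nr\le q^{r(n-r)}\prod_{j=1}^{\min\{r,n-r\}}(1-q^{-j})^{-1}\le\frac{q^{r(n-r)}}{c_q}.
\end{equation}

The width enters the proof of Theorem~\ref{thm:main} only through the following lemma.

\begin{lemma}\label{lem:width}
If $\mathcal G\subseteq L_N(q)$ has width at most $q$, then some element of $\GL_N(q)$ maps $\mathcal G$ into $G_N(q)$.
\end{lemma}

\begin{proof}
We may assume that the zero space belongs to $\mathcal G$. We build a complete flag $0=W'_0<\dots<W'_N$ such that $U\cap W'_j=0$ whenever $U\in\mathcal G$ and $\dim U\le N-j$. Suppose $W'_j$ has been found and $j<N$. Among the members of $\mathcal G$ of dimension less than $N-j$, at most $q$ are maximal. For each of these, $U+W'_j$ is a proper subspace. Together these subspaces cover at most $1+q(q^{N-1}-1)<q^N$ vectors. Choose a vector $v$ outside all of them and put $W'_{j+1}=W'_j+\langle v\rangle$.
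\end{proof}

We will also need many unrelated copies of a given family. For an $s\times s$ matrix $D$ over $\Fq$ and $U\le\Fq^n$, put
\begin{equation}\label{eq:copies}
 \iota_D(U)=\{(x,u,xD):x\in\Fq^s,\ u\in U\}\le\Fq^{n+2s}.
\end{equation}
The map $\iota_D$ is a strong embedding. It raises dimensions by $s$ and sends generic subspaces to generic subspaces. If $\iota_D(U)\le\iota_{D'}(U')$, then $xD=xD'$ for all $x$. So the images of different maps $\iota_D$ are disjoint and mutually incomparable.

The next construction is a subspace version of the crown-free family in \cite{PTcrown}. It immediately gives part 2 of Theorem~\ref{thm:ES}.

\begin{lemma}\label{lem:construction}
Let $n=2m+1\ge3$. There is a family $\F\subseteq\mathcal L_m\cup\mathcal L_{m+1}$ with $|\F|\ge(1+(1-\frac1q)c_q)M_n$ that is isomorphic, as a poset, to a subfamily of two consecutive layers of some $G_N(q)$.
\end{lemma}

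\begin{proof}
Let $\piv(U)\subseteq[n]$ be the set of positions that occur as the first nonzero coordinate of a vector of $U$. Then $|\piv(U)|=\dim U$, the projection onto the coordinates in $\piv(U)$ is injective on $U$, and $U\le U'$ implies $\piv(U)\subseteq\piv(U')$. Put
\[
 \F=\{A\in\mathcal L_m:m+1\notin\piv(A)\}\cup\{B\in\mathcal L_{m+1}:m+1\in\piv(B)\}.
\]
Partition $\F$ according to the $m$-set $S=\piv(U)\setminus\{m+1\}$. Members of different parts are incomparable. If we reorder the coordinates so that $S$ comes first and $m+1$ comes next, then the part indexed by $S$ lies in layers $m$ and $m+1$ of $G_n(q)$. Applying different maps $\iota_D$, with a common large $s$, to the reordered parts gives the required isomorphism.

To count $\F$, choose a uniformly random pair $A<B$ with $A\in\mathcal L_m$ and $B\in\mathcal L_{m+1}$. If $A\notin\F$, then $m+1\in\piv(A)$ and hence $B\in\F$. Both layers have size $M_n$, so
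\[
 \frac{|\F|}{M_n}=\Pr(A\in\F)+\Pr(B\in\F)=1+\Pr(A,B\in\F).
\]
Both $A$ and $B$ belong to $\F$ if both are generic. By \eqref{eq:gauss}, $B$ is generic with probability at least $c_q$. A generic $B$ has $q^m$ generic hyperplanes out of $(q^{m+1}-1)/(q-1)$, which is a proportion greater than $1-1/q$.
\end{proof}

A \textit{linear space} is a finite set of points with a collection of subsets of size at least two, called lines, such that any two points lie on exactly one line. The first assertion below is the familiar description of cliques in Grassmann graphs, which is used in the same way in \cite{PT}.

\begin{lemma}\label{lem:linear}
Let $P$ be the point--line incidence poset of a linear space with $s$ points and at least two lines. Suppose that $\mathcal L_r\cup\mathcal L_{r+1}\subseteq L_N(q)$ contains a weak copy of $P$. Then the images of the points contain a common $(r-1)$-space. If the copy lies in $G_N(q)$, then $s\le q$.
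\end{lemma}

\begin{proof}
The points are mapped to distinct $r$-spaces $A_1,\dots,A_s$, and the line through the points $i$ and $j$ is mapped to $A_i+A_j$. In particular $\dim(A_i\cap A_j)=r-1$. Put $S=A_1\cap A_2$ and $B=A_1+A_2$. If $A_j\not\le B$, then $A_j\cap B$ has dimension at most $r-1$ and contains both $A_j\cap A_1$ and $A_j\cap A_2$, so it equals $S$. Such a $j$ exists because there are two lines. If $A_i\le B$, then $A_i\cap A_j\le B\cap A_j=S$, and equality holds by dimension. Thus every $A_i$ contains $S$.

Now suppose that the copy lies in $G_N(q)$, and let $\pi$ be the projection onto the first $r+1$ coordinates. It is injective on each $A_i+A_j$. Hence the spaces $\pi(A_i)$ are distinct hyperplanes of $\Fq^{r+1}$ containing the $(r-1)$-space $\pi(S)$. There are $q+1$ such hyperplanes, and at least one of them contains the last unit vector. No $\pi(A_i)$ contains that vector, as $A_i$ is generic. Therefore $s\le q$.
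\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
For $s\ge3$, the \textit{near-pencil} on $s$ points has points $a_0,\dots,a_{s-1}$ and lines $b_0=\{a_1,\dots,a_{s-1}\}$ and $b_i=\{a_0,a_i\}$ for $1\le i\le s-1$. Let $P$ be its incidence poset. It is covered by the $s$ chains $a_0<b_1$, $a_1<b_0$ and $a_i<b_i$ $(i\ge2)$, so $w(P)=s$. If $s\le q+1$, then $s-1$ collinear points of the projective plane over $\Fq$ and one point off their line give a strong copy of $P$ in two consecutive layers of $L_3(q)$. Hence $e_q(P)=e_q^*(P)=1$. Take $s=q+1$. By Lemma~\ref{lem:linear}, the family in Lemma~\ref{lem:construction} is weak $P$-free.
\end{proof}

\section{Forbidding the poset of generic subspaces}

In this section we prove Theorem~\ref{thm:exact}. For later use we look for copies of a special linear form, taken from the double counting argument of \cite{PT}.

Let $E=\Fq^k$ and let $Q\subseteq L_k(q)$ contain $0$ and $E$. A \textit{stretched copy} of $Q$ in $L_n(q)$ is a family
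\[
 \{X_{\dim T}\oplus f(T):T\in Q\},
\]
where $X_0\le\dots\le X_k\le\Fq^n$, the map $f:E\to\Fq^n$ is linear and injective, and $f(E)\cap X_k=0$. Intersecting with $f(E)$ recovers $f(T)$, so this is a strong copy of $Q$. For any $0\le r_0<\dots<r_k\le n$, taking $\dim X_i=r_i-i$ gives a stretched copy whose $i$th layer lies in $\mathcal L_{r_i}$.

A set $\mathcal H\subseteq L_k(q)\setminus\{0,E\}$ is a \textit{blocker} of $Q$ if it meets the image of $Q$ under every element of $\GL(E)$. Give each $i$-dimensional subspace of $E$ the weight $q^{i(k-i)}/\Gr ki$, and let $\omega(\mathcal H)$ be the total weight of $\mathcal H$.

\begin{lemma}\label{lem:core}
Let $n\ge k\ge2$. Suppose that $Q$ has $p_i\le q^{i(k-i)}$ members of dimension $i$ for each $i$, and that $\omega(\mathcal H)\ge4/3$ for every blocker $\mathcal H$ of $Q$. If $\F\subseteq L_n(q)$ contains no stretched copy of $Q$, then $|\F|\le\Sigma_q(n,k)$.
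\end{lemma}

\begin{proof}
Write $N_r=\Gr nr$ and $x_r=|\mathcal L_r\setminus\F|/N_r$. For $1\le r\le n/2$ we have
$N_r/N_{r-1}=(q^{n-r+1}-1)/(q^r-1)\ge q^{n-2r+1}$. Together with $N_r=N_{n-r}$, this shows that if $n=2a+\kappa$ with $a,\kappa\ge0$, then
\begin{equation}\label{eq:ratios}
 N_{a+i}\ge q^{i(\kappa-i)}N_a\quad(0\le i\le\kappa),
 \qquad
 N_{a-j}\le q^{-j(\kappa+j)}N_a\quad(0\le j\le a).
\end{equation}
By a random copy in dimensions $r_0<\dots<r_k$ we mean the image of a fixed stretched copy of $Q$ in these dimensions under a uniformly random element of $\GL_n(q)$. Each of its members is uniformly distributed in its layer, and at least one of its members is missing from $\F$.

\smallskip

\noindent\textit{Case 1: $n=2a+k+1$.} Here we argue as in \cite{PT}. The middle layers have dimensions $a+1,\dots,a+k$. The layers below them and the layers above them both have total size $S=\sum_{r\le a}N_r$. By \eqref{eq:ratios}, $S\le N_a\sum_{j\ge0}16^{-j}=\frac{16}{15}N_a$. Random copies that use the middle layers and one further layer $\mathcal L_r$ give
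\[
 1-x_r\le\sum_{i=1}^kp_ix_{a+i}\quad(r\le a),
 \qquad
 1-x_r\le\sum_{i=1}^kp_{i-1}x_{a+i}\quad(r>a+k).
\]
So $\F$ has at most $\sum_{i=1}^kS(p_{i-1}+p_i)x_{a+i}$ members outside the middle layers. Since $k\ge2$,
\[
 S(p_{i-1}+p_i)\le\tfrac{16}{15}N_a\,q^{i(k+1-i)}\bigl(q^{-(k+1-i)}+q^{-i}\bigr)\le\tfrac{16}{15}\cdot\tfrac34N_{a+i}<N_{a+i}.
\]
The number of subspaces missing from the middle layers is $\sum_{i=1}^kN_{a+i}x_{a+i}$, so $|\F|\le\Sigma_q(n,k)$.

\smallskip

\noindent\textit{Case 2: $n=2a+k$.} Now $N_a=N_{a+k}$ and $\Sigma_q(n,k)=N_a+\sum_{i=1}^{k-1}N_{a+i}$. Let $\mathcal A$ be the set of $a$-spaces that contain a member of $\F$, and let $\mathcal C$ be the set of $(a+k)$-spaces that are contained in a member of $\F$. Put
\[
 Z=\sum_{i=1}^{k-1}q^{i(k-i)}x_{a+i}.
\]
We bound four quantities in terms of $Z$. First, by \eqref{eq:ratios},
\begin{equation}\label{eq:inner}
 |\{U\in\F:a<\dim U<a+k\}|\le\sum_{i=1}^{k-1}N_{a+i}-ZN_a.
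\end{equation}

Next, choose a uniformly random pair $A<C$ of dimensions $a$ and $a+k$, and write $C=A\oplus f(E)$ with $f$ linear and injective. Let $\mathcal H$ be the set of $T\ne0,E$ with $A\oplus f(T)\notin\F$. Then $\mathbb E\,\omega(\mathcal H)=Z$. We claim that $\mathcal H$ is a blocker whenever $A\in\mathcal A$ and $C\in\mathcal C$. To see this, take $A',C'\in\F$ with $A'\le A$ and $C\le C'$. Put $X_0=A'$ and $X_1=\dots=X_{k-1}=A$, and let $X_k\ge A$ be a complement of $f(E)$ in $C'$. If $\mathcal H$ missed $g(Q)$ for some $g\in\GL(E)$, then these spaces and the map $f\circ g$ would give a stretched copy of $Q$ in $\F$. This proves the claim. Hence $\Pr(A\in\mathcal A,\,C\in\mathcal C)\le\frac34Z$, and so
\begin{equation}\label{eq:shadows}
 |\mathcal A|+|\mathcal C|\le\bigl(1+\tfrac34Z\bigr)N_a.
\end{equation}

It remains to compare the two tails of $\F$ with $\mathcal A$ and $\mathcal C$. Put $S=\sum_{r<a}N_r$. As $j(k+j)\ge k+1+5(j-1)$ for $j\ge1$, \eqref{eq:ratios} gives $S\le\frac{32}{31}q^{-(k+1)}N_a$. Let $u=|\mathcal A\setminus\F|/N_a$. For $r<a$, take a random copy in dimensions $r,a,a+1,\dots,a+k-1$. If its least member belongs to $\F$, then all of its $a$-dimensional members belong to $\mathcal A$. So in that event some member lies in $\mathcal A\setminus\F$, or some member of dimension greater than $a$ is missing from $\F$. Therefore
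\[
 1-x_r\le p_1u+\sum_{i=1}^{k-1}p_{i+1}x_{a+i}.
\]
We have $Sp_1\le\frac{32}{31}q^{-2}N_a<N_a$, and for $1\le i\le k-1$,
\[
 Sp_{i+1}\le\tfrac{32}{31}q^{-2i-2}q^{i(k-i)}N_a\le\tfrac2{31}q^{i(k-i)}N_a.
\]
Thus $\F$ has at most $(u+\frac2{31}Z)N_a$ members of dimension less than $a$. It has exactly $|\mathcal A|-uN_a$ members of dimension $a$, and so
\begin{equation}\label{eq:lower}
 |\{U\in\F:\dim U\le a\}|\le|\mathcal A|+\tfrac2{31}ZN_a.
\end{equation}
The bound on $p_i$ is invariant under $i\mapsto k-i$. Hence the same argument, with random copies in dimensions $a+1,\dots,a+k,r$ for $r>a+k$, gives
\begin{equation}\label{eq:upper}
 |\{U\in\F:\dim U\ge a+k\}|\le|\mathcal C|+\tfrac2{31}ZN_a.
\end{equation}
Combining \eqref{eq:inner}--\eqref{eq:upper}, we obtain
\[
 |\F|\le\Sigma_q(n,k)+\bigl(\tfrac34+\tfrac4{31}-1\bigr)ZN_a\le\Sigma_q(n,k).\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:blockers}
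The hypotheses on $Q$ in Lemma~\ref{lem:core} hold for $Q=G_k(q)$ when $k\ge2$, and for the family of coordinate subspaces of $\Fq^k$ when $k\ge3$.
\end{lemma}

\begin{proof}
Let $Q=G_k(q)$, so that $p_i=q^{i(k-i)}$. We show that every blocker has at least $k$ members. That is, for any list of at most $k-1$ proper nonzero subspaces of $E$, we find a complete flag $(W'_j)$ with $T\cap W'_{k-\dim T}\ne0$ for every $T$ in the list.

We use induction on $k$. There is nothing to prove for an empty list, and in particular for $k=1$. Otherwise choose a one-dimensional $W'_1$ that lies in at least one member of the list and in every hyperplane of the list. This is possible because at most $k-1$ hyperplanes have a nonzero intersection. The members containing $W'_1$ need no further attention. At most $k-2$ members remain, and their images in $E/W'_1$ are proper nonzero subspaces of unchanged dimension. By induction there is a flag of $E/W'_1$ such that the image of each remaining $T$ meets its term of dimension $k-1-\dim T$ nontrivially. The preimage of this flag has the required property.

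For $k=2$ every member of a blocker has weight $q/(q+1)\ge2/3$. By \eqref{eq:gauss}, every weight is at least $1/2$ for $k=3$, at least $3/8$ for $k=4$, and at least $0.288$ for $k\ge5$. In each case $k$ members have total weight at least $4/3$.

Now let $Q$ be the family of coordinate subspaces and let $k\ge3$. For $1\le i\le k/2$ we have $k-i\ge2$, and therefore
\[
 p_i=p_{k-i}=\binom ki\le(k-i+1)^i\le\bigl(\tfrac34\cdot2^{k-i}\bigr)^i\le\tfrac34q^{i(k-i)}.
\]
A blocker $\mathcal H$ meets the image of $Q$ under a random element of $\GL(E)$. Taking the expected size of the intersection gives
$1\le\sum_{T\in\mathcal H}p_{\dim T}\big/\Gr k{\dim T}\le\frac34\omega(\mathcal H)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
Both posets contain a chain of $k+1$ elements, so the $k$ middle layers give the lower bound. For the upper bound we have the more precise statement
\begin{equation}\label{eq:stretched}
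 \text{if $n\ge k\ge1$ and $|\F|>\Sigma_q(n,k)$, then $\F$ contains a stretched copy of $G_k(q)$.}
\end{equation}
For $k\ge2$ this follows from Lemmas~\ref{lem:core} and~\ref{lem:blockers}. For $k=1$, any two distinct comparable subspaces form a stretched copy, so \eqref{eq:stretched} is the Sperner property of $L_n(q)$; see \cite{Engel}. If $k\le2$, then $B_k$ is a strong subposet of $G_k(q)$. If $k\ge3$, the two lemmas apply to the coordinate subspaces, which form a copy of $B_k$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounded}]
Let $k=e_q(P)$. Some $k+1$ consecutive layers contain a weak copy of $P$. This copy lies in the interval between its least and its greatest member, so $L_k(q)$ contains a weak copy of $P$. The copy has width at most $w(P)\le q$. By Lemma~\ref{lem:width} we may assume that it lies in $G_k(q)$, and Theorem~\ref{thm:exact} gives the upper bound. The lower bound holds by the definition of $e_q(P)$. The strong case is identical.
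\end{proof}

\section{Blow-ups of families of subspaces}

In this section we prove Theorem~\ref{thm:all}, and then deduce part 1 of Theorem~\ref{thm:ES} and Theorem~\ref{thm:main}.

Fix $d\ge1$. Let $H_m$ be the group of block matrices
\[
 h(A,B,C)=\begin{pmatrix}I_m&A&B\\0&I_d&C\\0&0&I_m\end{pmatrix}
\]
over $\Fq$, acting on the right on $\Fq^m\times\Fq^d\times\Fq^m$. Its multiplication is
\begin{equation}\label{eq:mult}
 h(A,B,C)\,h(A',B',C')=h(A+A',\,B+B'+AC',\,C+C').
\end{equation}
The action preserves transversality and types. For $T\le\Fq^d$ put $U_T=\Fq^m\times T\times0$, so that
\begin{equation}\label{eq:orbit}
 U_T\,h(A,B,C)=\{(x,\ xA+y,\ xB+yC):x\in\Fq^m,\ y\in T\}.
\end{equation}
A transversal subspace $U$ of type $T$ equals \eqref{eq:orbit} if and only if $(x,xA,xB)\in U$ for all $x$ and $(0,y,yC)\in U$ for all $y\in T$. If $\dim T=i$, there are $q^{mi}$ such pairs $(A,B)$ and $q^{(d-i)m}$ such matrices $C$. Since $|H_m|=q^{m^2+2md}$, the transversal subspaces of any given type form a single orbit of size $q^{m(m+d)}$. This proves $|\Pi[m]|=|\Pi|\,q^{m(m+d)}$.

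We use the multidimensional density Hales--Jewett theorem.

\begin{theorem}[Furstenberg, Katznelson \cite{FK}; see also {\cite[Section 1.3]{Polymath}}]\label{thm:DHJ}
Let $\Omega$ be a finite set, $t\ge1$ and $\delta>0$, and let $\ell$ be sufficiently large. For every $\mathcal S\subseteq\Omega^\ell$ of density at least $\delta$ there are disjoint nonempty sets $I_1,\dots,I_t\subseteq[\ell]$ and a word $v\in\Omega^\ell$ such that $\mathcal S$ contains every word that is constant on each $I_j$ and agrees with $v$ elsewhere.
\end{theorem}

Take $\Omega=\Fq^r$, view words as $r\times\ell$ matrices, and let the rows of $J$ be the indicator vectors of the sets $I_j$. We obtain the following, for $\ell$ large in terms of $q,r,t,\delta$.
\begin{itemize}
\item[$(*)$] Every set of $r\times\ell$ matrices of density at least $\delta$ contains $\{Y_0+YJ:Y\in\Fq^{r\times t}\}$ for some matrix $Y_0$ and some $t\times\ell$ matrix $J$ of rank $t$.
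\end{itemize}

The group $H_m$ is not abelian, but two applications of $(*)$ on different scales give the statement we need. (For general recurrence theorems in nilpotent groups, see \cite{ZK}.)

\begin{lemma}\label{lem:heis}
Let $t\ge1$ and $\delta>0$, and let $m$ be sufficiently large in terms of $q,d,t,\delta$. If $\mathcal S\subseteq H_m$ has density at least $\delta$, then there are $h_0\in H_m$ and matrices $K\in\Fq^{m\times t}$ and $J\in\Fq^{t\times m}$ of rank $t$ such that
\[
 h(K\alpha,\,K\beta J,\,\gamma J)\,h_0\in\mathcal S
 \qquad\text{for all }\alpha\in\Fq^{t\times d},\ \beta\in\Fq^{t\times t},\ \gamma\in\Fq^{d\times t}.
\]
\end{lemma}

\begin{proof}
Choose $\ell$ so that $(*)$ holds with $r=d$ and density $\delta/2$, and assume $m\ge\ell$. The elements $h(A,B,C)$ in which $B$ and $C$ vanish outside their first $\ell$ columns form a subgroup $H'$. The set $\mathcal S$ has density at least $\delta$ in some coset $H'h_1$. Replacing $\mathcal S$ by $\mathcal Sh_1^{-1}\cap H'$, we may assume that $\mathcal S$ is a subset of $H'$ of density at least $\delta$. We regard $B$ and $C$ as matrices with $\ell$ columns.

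For at least a proportion $\delta/2$ of the pairs $(A,B)$, the set $\{C:h(A,B,C)\in\mathcal S\}$ has density at least $\delta/2$. By $(*)$ it then contains $\{C_0+\gamma J:\gamma\in\Fq^{d\times t}\}$ for some $C_0$ and some $J$ of rank $t$. There are at most $q^{(d+t)\ell}$ choices of $(C_0,J)$. So a single choice works for a set of pairs $(A,B)$ of density at least $\frac\delta2q^{-(d+t)\ell}$, and this bound does not depend on $m$.

View these pairs as $m\times(d+\ell)$ matrices and apply $(*)$ to their transposes. For large $m$ we obtain $A_0$, $B_0$ and an $m\times t$ matrix $K$ of rank $t$ such that
\[
 h(A_0+K\alpha,\ B_0+K\beta',\ C_0+\gamma J)\in\mathcal S
\]
for all $\alpha\in\Fq^{t\times d}$, $\beta'\in\Fq^{t\times\ell}$ and $\gamma\in\Fq^{d\times t}$. For $\beta'=\beta J+\alpha C_0$, formula \eqref{eq:mult} shows that this element equals $h(K\alpha,K\beta J,\gamma J)\,h(A_0,B_0,C_0)$. Padding $J$ with zero columns finishes the proof.
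\end{proof}

\begin{lemma}\label{lem:blowup}
Let $b\ge0$ and $t\ge1$ be integers, let $\varepsilon>0$, and let $m$ be sufficiently large in terms of $q,d,t,\varepsilon$. If $\F\subseteq L_{d+2m}(q)$ has at least $(b+\varepsilon)q^{m(m+d)}$ transversal members, then $\F$ contains a strong copy of $\Pi[t]$ for some $\Pi\subseteq L_d(q)$ with $|\Pi|>b$.
\end{lemma}

\begin{proof}
For $h\in H_m$ put $\Pi_h=\{T\le\Fq^d:U_Th\in\F\}$. If $h$ is uniformly random, then $U_Th$ is uniformly distributed among the $q^{m(m+d)}$ transversal subspaces of type $T$. Hence $\mathbb E|\Pi_h|\ge b+\varepsilon$. With $\lambda=|L_d(q)|$, it follows that $\Pr(|\Pi_h|>b)\ge\varepsilon/\lambda$. So there is a family $\Pi$ with $|\Pi|>b$ for which $\mathcal S=\{h:\Pi_h=\Pi\}$ has density at least $\varepsilon/(\lambda2^\lambda)$. Let $h_0,K,J$ be given by Lemma~\ref{lem:heis}.

For $U\le\Fq^t\times\Fq^d\times\Fq^t$ define
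\[
 \Phi(U)=\{(x,y,zJ):x\in\Fq^m,\ (xK,y,z)\in U\}.
\]
The map $x\mapsto xK$ is surjective and the map $z\mapsto zJ$ is injective, so $\Phi$ is a strong embedding of $L_{d+2t}(q)$ into $L_{d+2m}(q)$. By \eqref{eq:orbit} with $t$ in place of $m$, each $U\in\Pi[t]$ has the form $\{(x,x\alpha+y,x\beta+y\gamma):x\in\Fq^t,\ y\in T\}$ with $T\in\Pi$. Then
\[
 \Phi(U)=\{(x,\ xK\alpha+y,\ xK\beta J+y\gamma J):x\in\Fq^m,\ y\in T\}=U_T\,h(K\alpha,K\beta J,\gamma J).
\]
Thus $\Phi(U)h_0=U_Th$ for some $h\in\mathcal S$, and this subspace belongs to $\F$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
The argument is the same for weak and for strong copies. The lower bound is given by a blow-up.

For the upper bound, note that the maps $\iota_D$ of \eqref{eq:copies} embed $\Pi[t]$ strongly into $\Pi[t+s]$. There are only finitely many families $\Pi\subseteq L_d(q)$. So there is one value of $t$ such that $\Pi[t]$ contains a copy of $P$ whenever $|\Pi|>b$. By Lemma~\ref{lem:blowup}, a $P$-free family in $L_n(q)$ has at most $(b+o(1))q^{m(m+d)}$ transversal members. Also $q^{m(m+d)}\le M_n$.

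A subspace that is not transversal either contains a one-dimensional subspace of the last block, or lies in the preimage of a hyperplane of the first block. In each case there are at most $2q^{m-1}$ choices, and each choice accounts for $|L_{n-1}(q)|$ subspaces. By \eqref{eq:gauss},
\[
 |L_{n-1}(q)|\le\frac{q^{(n-1)^2/4}}{c_2}\sum_{r\in\mathbb Z}2^{-(r-(n-1)/2)^2}\le8q^{(n-1)^2/4},
\]
as the sum is less than $2.2$ for both parities of $n$. Since $M_n\ge q^{(n^2-1)/4}$, at most
\[
32q^{m-1-(n-1)/2}M_n\le32q^{-d/2}M_n
\]
subspaces are not transversal. This proves the upper bound.

As $m\to\infty$, the ratio $q^{m(m+d)}/M_n$ tends to $c_qq^{-\lfloor d^2/4\rfloor}$. Hence all limit points of $\Laq(n,P)/M_n$ along $n\equiv d\pmod2$ lie in an interval of length $32q^{-d/2}$ with left endpoint $b\,c_qq^{-\lfloor d^2/4\rfloor}$. Letting $d\to\infty$ through either parity shows that the two limits exist.

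It remains to decide in finite time whether some blow-up of a given $\Pi$ contains $P$. By using different maps $\iota_D$, we see that this happens if and only if it happens for each connected component of $P$. So let $P$ be connected and put $t=d|P|$. We show that a copy of $P$ in $\Pi[m]$ with $m>t$ yields a copy in $\Pi[t]$.

After applying an element of $H_m$, we may assume that one member of the copy is some $U_T$. List the members starting with $U_T$, so that each later member is comparable to an earlier one. Comparable members differ in dimension by at most $d$. So the sum and the intersection of all members differ in dimension from $U_T$ by at most $t$. Hence there are $R\le\Fq^m$ of codimension $t$ and $Y\le\Fq^m$ of dimension $t$ such that every member lies between $R\times0\times0$ and $\Fq^m\times\Fq^d\times Y$. Passing to $(\Fq^m/R)\times\Fq^d\times Y$ preserves inclusions, non-inclusions, transversality and types. This gives a copy in $\Pi[t]$.
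\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ES}]
Part 2 follows from Lemma~\ref{lem:construction}. For part 1, suppose that layers $r,\dots,r+k$ of $G_N(q)$ contain a copy of $P$, and let $t\ge N$. Send $U$ to $\Fq^{t-r}\times U\times0\le\Fq^{k+2t}$. This moves the copy into layers $t,\dots,t+k$ of $G_{k+2t}(q)$. A member of these layers is transversal for the decomposition $\Fq^t\times\Fq^k\times\Fq^t$, and its type is generic. Thus the blow-up $G_k(q)[t]$ contains a copy of $P$.

Fix $d\ge k$ and let $\Pi\subseteq L_d(q)$ have more than $\Sigma_q(d,k)$ members. By \eqref{eq:stretched}, $\Pi$ contains a stretched copy $\{X_{\dim T}\oplus f(T):T\in G_k(q)\}$. For $U\in G_k(q)[t]$ of type $T$, put
\[
 \psi(U)=\{(x,\,f(y)+v,\,z):(x,y,z)\in U,\ v\in X_{\dim T}\}.
\]
Since $f$ is injective and its image meets $X_k$ trivially, $\psi(U)$ is transversal of type $X_{\dim T}\oplus f(T)$, and $U=\{(x,y,z):(x,f(y),z)\in\psi(U)\}$. As $\psi$ also preserves inclusion, it is a strong embedding of $G_k(q)[t]$ into $\Pi[t]$. So $\Pi[t]$ contains a copy of $P$.

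It follows that the number $b$ in Theorem~\ref{thm:all} is at most $\Sigma_q(d,k)$. The blow-up of $k$ layers lies in $k$ layers, so $\Sigma_q(d,k)q^{m(m+d)}\le\Sigma_q(n,k)$ for $n=d+2m$. Also $M_n\le\Sigma_q(n,k)$. Hence every $P$-free family in $L_n(q)$ with $n\equiv d\pmod2$ has size at most
\[
 \bigl(1+32q^{-d/2}+o(1)\bigr)\Sigma_q(n,k).
\]
We can take $d$ arbitrarily large and of either parity, so the result follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $k=e_q(P)$. Then $k\ge1$, because $P$ is not an antichain. The $k$ middle layers give the lower bound. By the definition of $k$, some $k+1$ consecutive layers of some $L_N(q)$ contain a weak copy of $P$. An antichain in this copy comes from an antichain of $P$, so the copy has width at most $q$. By Lemma~\ref{lem:width} we may assume that it lies in $G_N(q)$. Part 1 of Theorem~\ref{thm:ES} now gives the upper bound. The same proof works for $k=e_q^*(P)$ and strong copies.
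\end{proof}

\noindent\textbf{Remark.} The answer in Theorem~\ref{thm:main} can depend on the characteristic. Let $P$ be the incidence poset of the Fano plane, which has width $7$. By Lemma~\ref{lem:linear}, a weak copy of $P$ in two consecutive layers gives a representation of the Fano plane over $\Fq$, and one exists exactly when $q$ is even. Every poset of height two has a weak copy in three consecutive layers. So $\Laq(n,P)$ is asymptotic to $M_n$ for even $q\ge8$, and to $\Sigma_q(n,2)$ for odd $q\ge7$. For $q\in\{2,4\}$, Lemmas~\ref{lem:construction} and~\ref{lem:linear} show that \eqref{eq:conj} fails.

\smallskip

\noindent\textbf{Remark.} When $q<w(P)$ and $e_q(P)\ge2$, we do not have a characterization of the posets that satisfy \eqref{eq:conj}. The condition in part 1 of Theorem~\ref{thm:ES} is not necessary in general. Indeed, $B_3$ satisfies \eqref{eq:conj} for $q=2$ by Theorem~\ref{thm:exact}, while Lemma~\ref{lem:linear}, applied to its two middle layers, shows that it has no copy in four consecutive layers of any $G_N(2)$.

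\smallskip

\noindent\textbf{Remark.} Our error terms tend to zero very slowly, because they come from Theorem~\ref{thm:DHJ}. The problem does contain a theorem of Szemer\'edi type. Let $q\ge5$ be prime and let $P$ be the incidence poset of the near-pencil on $q$ points, so that $w(P)=q$ and $e_q(P)=1$. Let $\mathcal Y$ be a set of $m\times(m+1)$ matrices of density $\delta>0$. The row spaces of the matrices $(I\,|\,Y)$ with $Y\in\mathcal Y$, together with $\mathcal L_{m+1}$, form a family of size at least $(1+\delta c_q)M_{2m+1}$. By Theorem~\ref{thm:main} this family contains a copy of $P$ when $m$ is large. The images of the $q-1$ collinear points lie in a common $(m+1)$-space and, by Lemma~\ref{lem:linear}, contain a common $(m-1)$-space. The differences of the corresponding matrices are therefore multiples of a single matrix of rank one. So $\mathcal Y$ contains $q-1$ points of an affine line, and these form an arithmetic progression of length $q-1$.

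\end{document}
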